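\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\Cantor}{{\{0,1\}^{\mathbb{N}}}}
\newcommand{\Baire}{{\mathbb{N}^{\mathbb{N}}}}
\newcommand{\Po}{\mathcal{P}(\omega)}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cnt}{\operatorname{cnt}}
\newcommand{\isFull}{\operatorname{isFull}}
\newcommand{\isNonEmpty}{\operatorname{isNonEmpty}}
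\newcommand{\res}{{\upharpoonright}}
\newcommand{\name}[1]{\textsc{#1}}

\title{Noetherian Spaces and $\nabla$-Compactness\\ beyond the Quasi-Polish Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A represented space is $\nabla$-compact if quantifying over it preserves $\Delta^0_2$-predicates. De Brecht and Pauly showed that, relative to an oracle, a quasi-Polish space has this property iff it is Noetherian. We turn their hypothesis into a conclusion: An arbitrary admissible represented space is $\nabla$-compact iff it is a Noetherian quasi-Polish space. For subspaces of $\Po$ we obtain a characterization that needs no oracle. We show that the former result fails without admissibility, and that the latter fails for computably admissible spaces in general.

In classical topology no hypothesis is needed at all. Quantification over a topological space preserves $\Delta^0_2$-predicates iff the space is Noetherian and its irreducible closed sets are Baire spaces and admit a rational-valued dimension function. We also compute the cost of a quantifier: Projecting along a Noetherian space of stature $s$ takes level $2\alpha$ of the difference hierarchy to level $2(s\otimes\alpha)$, and this is exact. For non-Noetherian quasi-Polish spaces, the Menger property decides whether projections yield just the $\Sigma^0_2$-sets or all analytic sets.
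\end{abstract}

\section{Introduction}

\subsubsection*{$\nabla$-compact spaces}

Let $\Si^\nabla$ be the space of truth values that can be revised finitely often, and let $\Op^\nabla(\X)$ be the space of $\Delta^0_2$-subsets of a represented space $\X$. Details are recalled in Section \ref{sec:background}.

\begin{definition}
A represented space $\X$ is \emph{computably $\nabla$-compact}, iff the map $\isFull:\Op^\nabla(\X)\to\Si^\nabla$ testing whether a set equals $X$ is computable. It is \emph{$\nabla$-compact}, iff this map is computable relative to some oracle.
\end{definition}

The notion is due to \name{de Brecht} and \name{Pauly} \cite{dBP}, who observed that it is equivalent to the uniform preservation of $\Delta^0_2$-predicates by quantifiers ranging over $\X$. Their main theorem states that a \emph{quasi-Polish} space is $\nabla$-compact iff it is Noetherian, i.e.~iff every ascending chain of open sets stabilizes. Its proof uses a total open representation, and so is tied to quasi-Polish spaces. Noetherian quasi-Polish spaces are countable \cite{dBP}, so the theorem does not apply even to the spectrum of $\mathbb{C}[t]$.

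\subsubsection*{Covers and projections}

A companion result in \cite{dBP} says that a quasi-Polish space is Noetherian iff all its $\Delta^0_2$-covers have finite subcovers. For covers, a general statement goes back to \name{Hoffmann} \cite{hoffmann}: A $T_0$-space is Noetherian and sober iff every cover by locally closed sets has a finite subcover.

At the first level of the Borel hierarchy, covering properties and the behaviour of projections match. This is the Kuratowski--Mr\'owka theorem, and \name{Escard\'o} and \name{Icleanu} \cite{boolean} recently obtained its counterpart for clopen sets. We shall see that at the second level they come apart, both for topological spaces and for represented spaces.

\subsubsection*{Our contributions}

Our main result is Theorem \ref{theo:main}: For every admissible represented space $\X$,
\[\X\text{ is $\nabla$-compact}\iff\X\text{ is Noetherian and sober}\iff\X\text{ is Noetherian and quasi-Polish}.\]
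The necessity of the last condition holds for all represented spaces, up to passing to the $T_0$-quotient. Its sufficiency requires admissibility, since a $\nabla$-compact space and a space that is not $\nabla$-compact can have the same points and the same Borel hierarchy (Proposition \ref{prop:nonadmissible}).

Theorem \ref{theo:effective} removes the oracle. A subspace of $\Po$ is computably $\nabla$-compact iff it is sober and inclusion of open sets is decidable with finitely many mindchanges. Such a space is automatically a computable quasi-Polish space, and all of its points are computable.

Theorem \ref{theo:topological} characterizes, amongst \emph{all} topological spaces, those over which quantification preserves $\Delta^0_2$-sets. They include the spectra of all Noetherian commutative rings. Here sobriety of a Noetherian space is neither necessary nor sufficient.

Finally, we determine what a quantifier does. Theorem \ref{theo:cost} gives the exact effect of a Noetherian quantifier on the even levels of the difference hierarchy. Theorem \ref{theo:trichotomy} extends the theorem of \cite{dBP} to a trichotomy covering all quasi-Polish spaces. This confirms the suggestion made there that the Menger property should correspond to a lifted notion of compactness or overtness.

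\subsubsection*{Structure of the article}

Section \ref{sec:topological} treats topological spaces and involves no computability. Section \ref{sec:background} collects what we need about represented spaces, and Section \ref{sec:inclusion} studies the effective condition that will replace being Noetherian. The main theorem, its oracle-free form and the counterexamples are in Section \ref{sec:main}. Section \ref{sec:menger} deals with non-Noetherian spaces.

\section{Quantification over topological spaces}
\label{sec:topological}

\subsection{Background on Noetherian spaces}

A set is \emph{locally closed} if it has the form $U\setminus V$ with $U,V$ open, where we may assume $V\subseteq U$. As in \cite{debrecht}, the $\Sigma^0_2$-sets are the countable unions of locally closed sets, the $\Pi^0_2$-sets are their complements, and $\Delta^0_2=\Sigma^0_2\cap\Pi^0_2$. Pointclasses are boldface unless stated otherwise. For $R\subseteq X\times Y$ we write $R_y=\{x\mid(x,y)\in R\}$ and
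\[\exists_\X R=\{y\mid R_y\neq\emptyset\},\qquad\forall_\X R=\{y\mid R_y=X\}.\]

A closed set is \emph{irreducible} if it is non-empty and not a union of two proper closed subsets. A space is \emph{sober} if every irreducible closed set has a unique dense point. In a Noetherian space all subsets are compact, and each closed set is the union of its finitely many maximal irreducible closed subsets, its \emph{components}.

The closed subsets of a Noetherian space $\X$ are well-founded under inclusion, so each has a rank $\rk(C)=\sup\{\rk(C')+1\mid C'\subsetneq C\text{ closed}\}$. Every $\beta\leq\rk(C)$ is the rank of some closed subset of $C$. The ordinal $\|\X\|=\rk(X)$ is the \emph{stature} of $\X$. It generalizes the maximal order type of a well-partial order \cite{stature}.

\begin{theorem}[\name{Goubault-Larrecq} \& \name{Laboureix} \cite{stature}]
\label{theo:product}
If $\X$ and $\Y$ are Noetherian, then $\X\times\Y$ is Noetherian of stature $\|\X\|\otimes\|\Y\|$, where $\otimes$ is the natural product of ordinals.
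\end{theorem}

\begin{observation}
\label{obs:sections}
Let $\X$ be Noetherian, let $W\subseteq\X\times\Y$ be open, and let $\mathcal{U}$ be an upwards closed family of open subsets of $\X$. Then $\{y\mid W_y\in\mathcal{U}\}$ is open.
\end{observation}
\begin{proof}
As $W_y$ is compact, the tube lemma yields $W_y\subseteq W_{y'}$ for all $y'$ in a neighbourhood of $y$.
\end{proof}

\subsection{The cost of a quantifier}

For an ordinal $\alpha$ we write $2\alpha$ for the ordinal product $2\cdot\alpha$. Level $D_{2\alpha}(\Y)$ of the difference hierarchy consists of the sets $\bigcup_{\beta<\alpha}(W_{2\beta+1}\setminus W_{2\beta})$, where $(W_\gamma)_{\gamma<2\alpha}$ is an ascending family of open subsets of $\Y$.

\begin{theorem}
\label{theo:cost}
Let $\X$ be Noetherian and let $\alpha$ be an ordinal. For every space $\Y$ we have
\[\{\exists_\X R\mid R\in D_{2\alpha}(\X\times\Y)\}\subseteq D_{2(\|\X\|\otimes\alpha)}(\Y),\]
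with equality for $\Y=\Cantor$.
\end{theorem}

The countable levels of the difference hierarchy on $\Cantor$ are distinct \cite[Section 22.E]{kechris}, so the bound cannot be lowered whenever it is countable. We first treat the case $\alpha=1$.

\begin{lemma}
\label{lem:cost}
Let $\Z$ be Noetherian of stature $s$.
\begin{enumerate}
\item If $L\subseteq\Z\times\Y$ is locally closed, then $\exists_\Z L\in D_{2s}(\Y)$.
\item Every $A\in D_{2s}(\Cantor)$ equals $\exists_\Z L$ for some locally closed $L\subseteq\Z\times\Cantor$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Let $L=U\setminus V$ with $V\subseteq U$ open. Put $u(y)=\rk(Z\setminus U_y)$ and $v(y)=\rk(Z\setminus V_y)$. Then $u\leq v\leq s$, and $y\in\exists_\Z L$ iff $u(y)<v(y)$. For $\beta<s$ let
\[W_{2\beta}=\{y\mid u(y)<\beta\text{ or }v(y)\leq\beta\},\qquad W_{2\beta+1}=\{y\mid u(y)\leq\beta\}.\]
These sets are ascending, and they are open by Observation \ref{obs:sections}. The claim follows, as $W_{2\beta+1}\setminus W_{2\beta}=\{y\mid u(y)=\beta<v(y)\}$.

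\item Let $A$ be given by $(W_\gamma)_{\gamma<2s}$, and put $W_{2s}=\Cantor$. For $w\in\{0,1\}^*$ let $c(w)$ be the least $\gamma$ with $w\Cantor\subseteq W_\gamma$, and define $\beta(w)\leq s$ by $c(w)\in\{2\beta(w),2\beta(w)+1\}$. Neither $c$ nor $\beta$ increases when $w$ is extended. We can thus recursively choose open sets $U_w\subseteq Z$ with $\rk(Z\setminus U_w)=\beta(w)$ and $U_w\subseteq U_{w0}\cap U_{w1}$. Let
\[U=\bigcup_w\left(U_w\times w\Cantor\right),\qquad V=\bigcup_{c(w)\text{ even}}\left(U_w\times w\Cantor\right).\]
Fix $y$, and let $\gamma$ be least with $y\in W_\gamma$, so that $y\in A$ iff $\gamma$ is odd. All sufficiently long prefixes $w$ of $y$ satisfy $c(w)=\gamma$ and $U_w=U_y$. If $\gamma$ is even, this gives $V_y=U_y$.

If $\gamma=2\beta+1$, then $\beta<s$, so $U_y\neq\emptyset$. Each of the finitely many prefixes $w$ of $y$ with $c(w)$ even has $\beta(w)>\beta$, and thus $U_w\subsetneq U_y$. These sets form a finite chain with union $V_y$, so $V_y\subsetneq U_y$. Hence $A=\exists_\Z(U\setminus V)$.\qedhere
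\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:cost}]
Give $\alpha$ the topology of upwards closed sets. Its closed sets are the ordinals $\beta\leq\alpha$, so it is Noetherian of stature $\alpha$. For any space $\mathbf{T}$, the class $D_{2\alpha}(\mathbf{T})$ consists precisely of the sets $\exists_\alpha L$ with $L\subseteq\alpha\times\mathbf{T}$ locally closed. One inclusion is Lemma \ref{lem:cost} (1). For the other, take
\[L=\{(\beta,t)\mid t\in W_{2\beta+1}\}\setminus\{(\beta,t)\mid t\in W_{2\beta}\}.\]
Applying this to $\mathbf{T}=\X\times\Y$, we see that the class on the left in the theorem consists of the sets $\exists_{\alpha\times\X}L$ with $L$ locally closed. Now use Lemma \ref{lem:cost} for $\Z=\alpha\times\X$, together with Theorem \ref{theo:product}.
\end{proof}

\subsection{Countably-based parameter spaces}

\begin{definition}
Call $\X$ \emph{irreducibly Baire}, iff no irreducible closed subset of $\X$ is a union of countably many proper closed subsets.
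\end{definition}

This just says that the irreducible closed subspaces are Baire spaces. Every sober space is irreducibly Baire. The equivalence of the first two items below is the version of \name{Hoffmann}'s theorem for countable covers.

\begin{theorem}
\label{theo:covers}
The following are equivalent for a topological space $\X$:
\begin{enumerate}
\item $\X$ is Noetherian and irreducibly Baire.
\item Every countable $\Sigma^0_2$-cover of $\X$ has a finite subcover.
\item For every countably-based $\Y$, both $\exists_\X$ and $\forall_\X$ map $\Sigma^0_2(\X\times\Y)$ into $\Sigma^0_2(\Y)$ and $\Delta^0_2(\X\times\Y)$ into $\Delta^0_2(\Y)$.
\item $\forall_\X$ maps $\Delta^0_2(\X\times\Cantor)$ into $\Sigma^0_2(\Cantor)$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:reduction}
Suppose that every countable $\Sigma^0_2$-cover of $\X$ has a finite subcover, and that $\exists_\X L\in\Delta^0_2(\Y)$ for all locally closed $L\subseteq\X\times\Y$. Then $\exists_\X$ and $\forall_\X$ preserve both $\Sigma^0_2$-subsets and $\Delta^0_2$-subsets of $\X\times\Y$.
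\end{lemma}
\begin{proof}
Let $R=\bigcup_nL_n$ with $L_n$ locally closed. Then $\exists_\X R=\bigcup_n\exists_\X L_n$, and the covering property gives $\forall_\X R=\bigcup_N\forall_\X(L_0\cup\ldots\cup L_N)$. The complement of $L_0\cup\ldots\cup L_N$ is a finite union of locally closed sets, so each $\forall_\X(L_0\cup\ldots\cup L_N)$ is $\Delta^0_2$. Thus both quantifiers preserve $\Sigma^0_2$. By duality they preserve $\Pi^0_2$, too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:covers}]
\begin{description}
\item[$1.\Rightarrow2.$] It suffices to consider covers by locally closed sets $L_n=U_n\setminus V_n$. If there is no finite subcover, let $C$ be a minimal closed set not covered by finitely many $L_n$. Then $C$ is irreducible, so some $C\cap L_n$ is dense in $C$. This forces $C\cap V_n=\emptyset$. Hence $C\setminus L_n=C\setminus U_n$ is a proper closed subset of $C$. By minimality it is finitely covered, and then so is $C$, a contradiction.

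\item[$2.\Rightarrow1.$] An ascending sequence of open sets together with the complement of its union is a cover, so the sequence stabilizes. If an irreducible closed set $C$ is the union of closed sets $C_n$, then these and $X\setminus C$ form a cover. So $C$ is a union of finitely many $C_n$, and hence equals one of them.

\item[$1.\Rightarrow3.$] By $1.\Rightarrow2.$ and Lemmata \ref{lem:cost} and \ref{lem:reduction}, we only need $D_{2s}(\Y)\subseteq\Delta^0_2(\Y)$ for all ordinals $s$. Let $(W_\gamma)_{\gamma<2s}$ be an ascending family of open sets. If the layer $W_\gamma\setminus\bigcup_{\gamma'<\gamma}W_{\gamma'}$ is non-empty, then some basic open set is contained in $W_\gamma$ and in no earlier member. So the non-empty layers and the complement of $\bigcup_\gamma W_\gamma$ partition $Y$ into countably many locally closed sets. Any union of pieces of this partition is $\Delta^0_2$.

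\item[$3.\Rightarrow4.$] This is a special case.

\item[$4.\Rightarrow2.$] Let $(L_n)_{n\in\N}$ be a cover by locally closed sets without finite subcover. The non-empty sets amongst the $L_n\setminus\bigcup_{m<n}L_m$ form an infinite partition $(A_n)_{n\in\N}$ of $X$ into $\Delta^0_2$-sets. Let $Q=\{q_n\mid n\in\N\}$ be dense in $\Cantor$. The set $R=\bigcup_nA_n\times(\Cantor\setminus\{q_n\})$ and its complement $\bigcup_nA_n\times\{q_n\}$ are both $\Sigma^0_2$. But $\forall_\X R=\Cantor\setminus Q$ is not $\Sigma^0_2$, by the Baire category theorem.\qedhere
\end{description}
\end{proof}

\subsection{Arbitrary parameter spaces}

With no restriction on $\Y$, a further obstruction appears, which covers do not detect.

\begin{definition}
A \emph{dimension function} for $\X$ assigns a rational number $d(C)$ to each irreducible closed set $C$, such that $C\subsetneq C'$ implies $d(C)<d(C')$.
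\end{definition}

\begin{theorem}
\label{theo:topological}
The following are equivalent for a topological space $\X$:
\begin{enumerate}
\item $\X$ is Noetherian, irreducibly Baire, and has a dimension function.
\item For every space $\Y$, both $\exists_\X$ and $\forall_\X$ map $\Delta^0_2(\X\times\Y)$ into $\Delta^0_2(\Y)$.
\item For every space $\Y$, the quantifier $\forall_\X$ maps $\Sigma^0_2(\X\times\Y)$ into $\Sigma^0_2(\Y)$.
\end{enumerate}
\end{theorem}

The second half of the next proof is the classical argument, going back to \name{Kurepa} \cite{kurepa}, that a countable union of antichains has a strictly increasing map into $\mathbb{Q}$.

\begin{lemma}
\label{lem:antichains}
A Noetherian space has a dimension function iff its lattice of open sets is a countable union of antichains.
\end{lemma}
\begin{proof}
We may use closed sets instead of open sets. Given a dimension function $d$, colour each closed set by the finite multiset of the dimensions of its components. This uses countably many colours. Suppose that $C\subsetneq C'$ have the same colour, and discard their common components. The remaining components still give equal multisets, and these are non-empty as $C\neq C'$. Let $A$ be a remaining component of $C$ of largest dimension. It is properly contained in a component $A'$ of $C'$. As the components of $C$ are incomparable, $A'$ was not discarded. But $d(A')>d(A)$, a contradiction. So each colour class is an antichain.

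Conversely, let $c$ colour the closed sets by natural numbers such that each colour class is an antichain. Put
\[J(C)=\{c(B)\mid B\subseteq C\text{ closed},\ c(B)\leq c(C)\},\qquad d(C)=\sum_{n\in J(C)}3^{-n}\in\mathbb{Q}.\]
Let $C\subsetneq C'$ and $m=c(C')$. Then $m\in J(C')\setminus J(C)$, and every $n<m$ in $J(C)$ belongs to $J(C')$. Thus $d(C')-d(C)\geq3^{-m}-\sum_{n>m}3^{-n}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:topological}]
Assume (1), and partition the open subsets of $\X$ into antichains $\mathcal{A}_k$, $k\in\N$. The upwards closure ${\uparrow}\mathcal{A}_k$ and the family ${\uparrow}\mathcal{A}_k\setminus\mathcal{A}_k$ are both upwards closed. By Observation \ref{obs:sections}, the set $\{y\mid W_y\in\mathcal{A}_k\}$ is therefore locally closed for every open $W\subseteq\X\times\Y$. For open $V\subseteq U\subseteq\X\times\Y$, the locally closed sets $\{y\mid U_y\in\mathcal{A}_k,\ V_y\in\mathcal{A}_l\}$ partition $Y$, and $\exists_\X(U\setminus V)$ is the union of those with $k\neq l$. So it is $\Delta^0_2$. Theorem \ref{theo:covers} and Lemma \ref{lem:reduction} now yield (2) and (3).

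Assume (2) or (3). By Theorem \ref{theo:covers}, $\X$ is Noetherian and irreducibly Baire. Let $\mathbf{O}$ be the lattice of open subsets of $\X$ with the topology of upwards closed sets, and let $\Y=\mathbf{O}\times\mathbf{O}$. Membership is an open subset of $\X\times\mathbf{O}$, so $R=\{(x,U,V)\mid x\in U\Leftrightarrow x\in V\}$ is $\Delta^0_2$. Hence $\forall_\X R$, which is the diagonal of $\Y$, is a union of locally closed sets $L_n$, $n\in\N$. Locally closed subsets of $\Y$ are order-convex. Thus, if $U\subseteq V$ and $(U,U),(V,V)\in L_n$, then $(U,V)\in L_n$, and so $U=V$. This shows that each $\{U\mid(U,U)\in L_n\}$ is an antichain, and Lemma \ref{lem:antichains} applies.
\end{proof}

\begin{example}
\begin{enumerate}
\item The spectrum of any Noetherian commutative ring satisfies the conditions of Theorem \ref{theo:topological}. It is Noetherian and sober, and prime ideals have finite height by Krull's theorem. We can take $d(\overline{\{\mathfrak{p}\}})=-\operatorname{ht}(\mathfrak{p})$.
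\item An infinite set with the cofinite topology is Noetherian, has a dimension function, and is not sober. It satisfies the conditions iff it is uncountable.
\item Equip $\omega_1+1$ with the closed sets $\emptyset$ and $[0,\beta]$ for $\beta\leq\omega_1$. This space is Noetherian and sober, so all its $\Sigma^0_2$-covers have finite subcovers. As $\omega_1$ does not embed into $\mathbb{Q}$, it has no dimension function. Quantification over it thus fails to preserve $\Delta^0_2$-sets.
\end{enumerate}
\end{example}

\section{Background on represented spaces}
\label{sec:background}

\subsubsection*{Computable analysis}

We follow \cite{pauly}. A represented space $\X$ is a set $X$ with a partial surjection $\delta:\subseteq\Baire\to X$, and it carries the final topology of $\delta$. A map between represented spaces is called continuous if it has a continuous realizer, that is, if it is computable relative to some oracle. There are function spaces $\mathcal{C}(\X,\Y)$, for which evaluation and currying are computable. With $\Si$ denoting Sierpi\'nski space, $\Op(\X)=\mathcal{C}(\X,\Si)$ is the space of open sets. In the space $\mathcal{K}(\X)$, a saturated compact set $K$ is given by $\{U\mid K\subseteq U\}\in\Op(\Op(\X))$.

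The space $\X$ is \emph{(computably) admissible} if $x\mapsto\{U\mid x\in U\}:\X\to\Op(\Op(\X))$ has a continuous (computable) partial inverse. Admissible spaces are $T_0$, and a map into an admissible space is continuous iff it is topologically continuous \cite{schroder,pauly}. Every subspace of a space $\Op(\Y)$ is computably admissible.

\subsubsection*{Subspaces of $\Po$ and quasi-Polish spaces}

In $\Po\cong\Op(\N)$ a set is named by its enumerations, in which pauses are allowed. We write $\cnt(\sigma)$ for the set enumerated by a finite string $\sigma$. For a subspace $\X\subseteq\Po$ and finite $F\subseteq\N$, let $[F]=\{x\in X\mid F\subseteq x\}$. A name of $U\in\Op(\X)$ is equivalent to an enumeration of finite sets $F$ such that $U$ is the union of the $[F]$. We call these finite sets the \emph{terms} of $U$. Given a realizer of the characteristic function of $U$, one takes the sets $\cnt(\sigma)$ for those $\sigma$ on which it accepts.

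Quasi-Polish spaces are sober, their open subspaces are quasi-Polish, and the non-empty ones are continuous images of $\Baire$. Every countably-based locally compact sober space is quasi-Polish. All of this is from \cite{debrecht}. A subspace $\X\subseteq\Po$ is a \emph{computable quasi-Polish space} iff it is a lightface $\Pi^0_2$-subset of $\Po$ and $\{F\mid[F]\neq\emptyset\}$ is c.e.~\cite{overt,hrss}.

\subsubsection*{Truth values at the second level}

Up to computable isomorphism, the spaces $\Si'$ and $\Si^\nabla$ from \cite{dBP} can be described as follows. In $\Si'$, a binary sequence names $\top$ if it is eventually $1$, and names $\bot$ otherwise. In $\Si^\nabla$ only the convergent sequences are names. Boolean operations on $\Si^\nabla$, countable disjunction on $\Si'$, and the identities $\Si\to\Si^\nabla\to\Si'$ are computable. From $\Si'$-names of a truth value and of its negation we can compute an $\Si^\nabla$-name.

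Let $\Op'(\X)=\mathcal{C}(\X,\Si')$ and $\Op^\nabla(\X)=\mathcal{C}(\X,\Si^\nabla)$. Their elements are the sets $A$ for which $\delta^{-1}(A)$ is $\Sigma^0_2$, respectively $\Delta^0_2$, in $\dom(\delta)$. From a name of $A\in\Op'(\X)$ we can compute a \emph{guessing function} $g:\N^*\to\{0,1\}$, such that for $p\in\dom(\delta)$ we have $\delta(p)\in A$ iff $g(p\res t)=1$ for almost all $t$. The space $\X$ is \emph{(computably) $'$-compact} if $\isFull:\Op'(\X)\to\Si'$ is continuous (computable). It is \emph{$'$-overt} if $\isNonEmpty:\Op'(\X)\to\Si'$ is continuous.

\section{Spaces with $\nabla$-decidable inclusion}
\label{sec:inclusion}

In \cite{dBP}, a space is called \emph{$\nabla$-computably Noetherian} if $\mathrm{id}:\Op(\X)\to\mathcal{K}(\X)$ is well-defined and computable with finitely many mindchanges. As noted there, this implies the following property. It will turn out to be strictly weaker, and to be the one that matches computable $\nabla$-compactness.

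\begin{definition}
A represented space $\X$ has \emph{$\nabla$-decidable inclusion}, iff ${\subseteq}:\Op(\X)\times\Op(\X)\to\Si^\nabla$ is computable.
\end{definition}

\begin{observation}[cf.~\cite{dBP}]
\label{obs:noetherian}
A space that has $\nabla$-decidable inclusion relative to some oracle is Noetherian.
\end{observation}
\begin{proof}
Let $(V_n)_{n\in\N}$ be a strictly ascending sequence of open sets with union $V$. The map $p\mapsto\bigcup_{p(n)=1}V_n:\Cantor\to\Op(\X)$ is continuous. Its value contains $V$ iff $p$ has infinitely many $1$s, which is not a $\Delta^0_2$-condition.
\end{proof}

The next lemma is the uniform version of a result in \cite[Section 3]{hrss}. We include a proof by the locking sequence argument of \name{Blum} and \name{Blum} \cite{blum}, which we will use again in Proposition \ref{prop:computableqp}.

\begin{lemma}
\label{lem:locking}
Let $\X\subseteq\Po$. From $A\in\Op'(\X)$ we can compute sequences $(U_n)_{n\in\N}$ and $(V_n)_{n\in\N}$ in $\Op(\X)$ with $A=\bigcup_n(U_n\setminus V_n)$.
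\end{lemma}
\begin{proof}
Let $g$ be a guessing function for $A$. For $\sigma\in\N^*$ put
\[U_\sigma=[\cnt(\sigma)],\qquad V_\sigma=\bigcup\{[\cnt(\tau)]\mid\tau\sqsupseteq\sigma,\ g(\tau)=0\}.\]
If $x\in U_\sigma\setminus V_\sigma$, then $\sigma$ extends to a name of $x$, and $g$ is $1$ along this name from $\sigma$ onwards. So $x\in A$.

If $x$ lies in no $U_\sigma\setminus V_\sigma$, then every $\sigma$ with $\cnt(\sigma)\subseteq x$ has an extension $\tau$ with $\cnt(\tau)\subseteq x$ and $g(\tau)=0$. Alternate between taking such an extension and appending the next entry of a fixed name of $x$. This produces a name of $x$ along which $g$ is $0$ infinitely often. So $x\notin A$.
\end{proof}

\begin{proposition}
\label{prop:sufficient}
Let $\X\subseteq\Po$ be sober and have $\nabla$-decidable inclusion. Then $\X$ is computably $'$-compact and computably $\nabla$-compact. This holds relative to any oracle.
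\end{proposition}
\begin{proof}
Given $A\in\Op'(\X)$, write $A=\bigcup_n(U_n\setminus V_n)$ using Lemma \ref{lem:locking}. Then $A\neq\emptyset$ iff $U_n\not\subseteq V_n$ for some $n$. Hence $\isNonEmpty:\Op'(\X)\to\Si'$ is computable.

By Observation \ref{obs:noetherian} and Theorem \ref{theo:covers}, we have $A=X$ iff $\bigcup_{n\leq N}(U_n\setminus V_n)=X$ for some $N$. As in \cite{dBP}, distributing the complement shows that the latter equation is equivalent to
\[\bigcap_{n\in\{0,\ldots,N\}\setminus I}V_n\subseteq\bigcup_{n\in I}U_n\quad\text{for all }I\subseteq\{0,\ldots,N\}.\]
This can be evaluated in $\Si^\nabla$, uniformly in $N$. Hence $\isFull:\Op'(\X)\to\Si'$ is computable.

For $A\in\Op^\nabla(\X)$ we can now compute both $\isFull(A)$ and its negation $\isNonEmpty(X\setminus A)$ in $\Si'$, and thus $\isFull(A)$ in $\Si^\nabla$.
\end{proof}

We made no assumption on how $X$ is defined as a subset of $\Po$. It turns out that effective completeness is automatic.

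\begin{proposition}
\label{prop:computableqp}
Let $\X\subseteq\Po$ be sober and have $\nabla$-decidable inclusion. Then $\X$ is a computable quasi-Polish space, and all its points are computable.
\end{proposition}
\begin{proof}
Fix an open set $U$. We claim that $\{F\mid[F]\not\subseteq U\}$ is c.e. As $\X$ is Noetherian, $U$ is a finite union of basic open sets, and so is a computable point of $\Op(\X)$. Hence there is a computable $g$ on finite sequences of terms and pauses that converges along every infinite sequence, with limit $1$ if the enumerated open set is contained in $U$, and limit $0$ otherwise.

Call a sequence \emph{harmless} if $[F]\subseteq U$ for all of its terms $F$. There is a finite harmless $\sigma$ such that $g$ is $1$ on all harmless extensions of $\sigma$, for otherwise we could build an infinite harmless sequence along which $g$ is $0$ infinitely often. Now $[F]\not\subseteq U$ iff $g(\sigma F^k)=0$ for some $k$, where $F^k$ denotes $k$ repetitions of the term $F$. This proves the claim.

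For $U=\emptyset$ we find that $\{F\mid[F]\neq\emptyset\}$ is c.e. For $U=X\setminus\overline{\{x\}}$ we find that $\{F\mid F\subseteq x\}$ is c.e., so every $x\in X$ is a computable point.

It remains to see that $X$ is lightface $\Pi^0_2$. Consider the following condition on $y\in\Po$, where $k\geq0$ and $F,G_1,\ldots,G_k$ range over finite sets:
\[\text{whenever }[F]\subseteq[G_1]\cup\ldots\cup[G_k]\text{ and }F\subseteq y,\text{ then }G_i\subseteq y\text{ for some }i.\]
The inclusions in the premise form a lightface $\Delta^0_2$-relation, so the condition is lightface $\Pi^0_2$. All points of $X$ satisfy it. Conversely, let $y$ satisfy it, and let $U=\bigcup\{[G]\mid G\not\subseteq y\}$. As $U$ is a finite subunion, the condition shows that $C=X\setminus U$ meets $[F]$ iff $F\subseteq y$. So $C$ is non-empty, and if it meets two basic open sets, it meets their intersection. Thus $C$ is irreducible. Its dense point has the same finite subsets as $y$, and therefore $y\in X$.
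\end{proof}

\section{$\nabla$-compact spaces as Noetherian quasi-Polish spaces}
\label{sec:main}

\subsection{The characterization}

\begin{theorem}
\label{theo:main}
The following are equivalent for an admissible represented space $\X$:
\begin{enumerate}
\item $\X$ is $\nabla$-compact.
\item $\X$ is $'$-compact.
\item $\X$ is Noetherian and sober.
\item $\X$ is Noetherian and quasi-Polish.
\item $\X$ is sober, and $\nabla$-computably Noetherian relative to some oracle.
\end{enumerate}
For an arbitrary represented space, each of (1) and (2) implies that its $T_0$-quotient is a Noetherian quasi-Polish space.
\end{theorem}

In particular, up to continuous isomorphism all admissible $\nabla$-compact spaces are subspaces of $\Po$. For such subspaces we can dispense with the oracle.

\begin{theorem}
\label{theo:effective}
The following are equivalent for any subspace $\X\subseteq\Po$:
\begin{enumerate}
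\item $\X$ is computably $\nabla$-compact.
\item $\X$ is sober and has $\nabla$-decidable inclusion.
\item $\X$ is a computable quasi-Polish space with $\nabla$-decidable inclusion.
\end{enumerate}
In this case all points of $\X$ are computable.
\end{theorem}

Two more lemmata are needed. Neither assumes admissibility.

\begin{lemma}
\label{lem:necessary}
A $\nabla$-compact or $'$-compact represented space is Noetherian and irreducibly Baire.
\end{lemma}
\begin{proof}
Let $R$ be a $\Delta^0_2$-subset of the topological product $\X\times\Cantor$. Its preimage in $\dom(\delta)\times\Cantor$ is $\Delta^0_2$, so its characteristic function into $\Si^\nabla$ has a continuous realizer. By currying, $y\mapsto R_y$ is continuous as a map into $\Op^\nabla(\X)$, and hence also into $\Op'(\X)$. Composing with $\isFull$ shows under either hypothesis that $\forall_\X R$ is $\Sigma^0_2$. Now apply Theorem \ref{theo:covers}.
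\end{proof}

The second lemma also follows from the theorem of \name{Escard\'o}, \name{Lawson} and \name{Simpson} \cite{els} that core compact quotients of countably-based spaces are countably-based. We give a direct argument.

\begin{lemma}
\label{lem:countable}
A Noetherian represented space has only countably many open sets.
\end{lemma}
\begin{proof}
Let $(N_i)_{i\in\N}$ list the sets $\delta(w\Baire)$ for $w\in\N^*$. Fix an open set $U$, and let $B_n=\bigcup\{N_i\mid i\leq n,\ N_i\subseteq U\}$. It suffices to show that $U$ is the least open superset of some $B_n$, as there are only countably many finite unions of the $N_i$.

If it is not, choose open sets $V_n\supseteq B_n$ with $U\not\subseteq V_n$, and put $W_n=U\cap\bigcap_{m\geq n}V_m$. Every name of a point of $U$ has a prefix $w$ with $\delta(w\Baire)\subseteq U$, and then $\delta(w\Baire)\subseteq V_m$ for all but finitely many $m$. It follows that each $\delta^{-1}(W_n)$ is open in $\dom(\delta)$, and that $\bigcup_nW_n=U$. As the open sets $W_n$ are ascending, we get $U=W_n\subseteq V_n$ for some $n$, a contradiction.
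\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\X$ be any represented space satisfying (1) or (2). By Lemmata \ref{lem:necessary} and \ref{lem:countable}, it is Noetherian and irreducibly Baire, and has countably many closed sets. Each irreducible closed set therefore has a point outside all its proper closed subsets, that is, a dense point. So the $T_0$-quotient is sober. It is countably-based, and it is locally compact because all open sets are compact. Hence it is quasi-Polish. This proves the final claim. For admissible $\X$ it shows that each of (1) and (2) implies (4). Moreover, (4) implies (3), and (5) implies (3) by Observation \ref{obs:noetherian}.

Now assume (3). By Lemma \ref{lem:countable}, $\X$ is homeomorphic to a subspace of $\Po$. Both spaces are admissible, so the homeomorphism is a continuous isomorphism of represented spaces, and we may assume $\X\subseteq\Po$. Take an oracle deciding inclusion between finite unions of basic open sets. Given $U,V\in\Op(\X)$, let $U^t,V^t$ be the open sets given by the terms enumerated up to stage $t$. As $\X$ is Noetherian, $U^t=U$ and $V^t=V$ for large $t$. So the truth values of $U^t\subseteq V^t$ converge to that of $U\subseteq V$. Proposition \ref{prop:sufficient}, relative to our oracle, gives (1) and (2).

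The oracle also lets us compute $U^t$ as an element of $\mathcal{K}(\X)$, since $U^t\subseteq V$ iff $U^t\subseteq V^r$ for some $r$. Output this element, and make a mindchange whenever $U^{t+1}\neq U^t$. This gives (5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:effective}]
If (1) holds, then $\X$ is sober by Theorem \ref{theo:main}, and we can decide $U\subseteq V$ by applying $\isFull$ to $(X\setminus U)\cup V\in\Op^\nabla(\X)$. So (2) holds. By Propositions \ref{prop:sufficient} and \ref{prop:computableqp}, (2) implies (1), (3) and the final claim. As quasi-Polish spaces are sober, (3) implies (2).
\end{proof}

\subsection{The limits of the characterization}

We first show that admissibility cannot be omitted from Theorem \ref{theo:main}. In fact, for general represented spaces no condition on the open sets, the $\Delta^0_2$-covers or the Borel classes can characterize $\nabla$-compactness. Here the Borel class of a set means that of its preimage in $\dom(\delta)$.

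Let $\overline{\N}_<$ be $\N\cup\{\infty\}$, with each non-decreasing $p\in\Baire$ naming its supremum. This space is admissible, and its non-empty open sets are the intervals $[n,\infty]$ for $n\in\N$. So it is $\nabla$-compact.

\begin{proposition}
\label{prop:nonadmissible}
Restricting the representation of $\overline{\N}_<$ to a suitable closed set of names yields a space $\X$ with the same points, the same open sets and the same sets in each Borel class, which is neither $\nabla$-compact nor $'$-compact.
\end{proposition}
\begin{proof}
Let $q_1,q_2,\ldots$ be distinct points forming a dense set $Q\subseteq\Cantor$. Let $D$ be the closed set of all non-decreasing $p\in\Baire$ such that for all $s,t$:
\[0<p(s)<p(t)\quad\Longrightarrow\quad q_{p(t)}\res s\neq q_{p(s)}\res s.\]
Let $\X$ be represented by $\delta(p)=\sup p$ for $p\in D$.

Consider an infinite $M\subseteq\N\setminus\{0\}$. Every infinite subset of $\Cantor$ has an infinite discrete subset. So there are an infinite $M'\subseteq M$ and numbers $t_m$ such that $q_{m'}\res t_m\neq q_m\res t_m$ for all distinct $m,m'\in M'$. Let $D_M$ be the set of non-decreasing sequences with values in $M'\cup\{0\}$ that take a value $m\in M'$ only at positions $t\geq t_m$. This is a non-empty closed subset of $D$. The names of elements of $M'$ are dense in $D_M$, and the names of $\infty$ form a dense $G_\delta$-subset of $D_M$. As $D$ also contains all constant sequences, $\delta$ is surjective.

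\emph{Open sets.} The intervals $[n,\infty]$ remain open. Let $U\neq\emptyset$ be open in $\X$. The eventually constant sequences are dense in $D$, so $U$ has a least element $n\in\N$. Let $m>n$. For sufficiently large $t$, all sequences $0^tn^km^\omega$ lie in $D$. They converge to $0^tn^\omega$ as $k\to\infty$, so $m\in U$. Consequently $\delta^{-1}(U)$ meets $D_{\N\setminus\{0\}}$, and thus contains a name of $\infty$. Hence $U=[n,\infty]$.

\emph{Borel classes.} The subsets of $\N$ and the cofinite sets are $\Sigma^0_2$ in both spaces. Any other set $S$ contains $\infty$ and misses an infinite $M\subseteq\N\setminus\{0\}$. Then $\delta^{-1}(S)\cap D_M$ is comeagre in $D_M$ and has dense complement, so it is not $F_\sigma$. Thus $S$ is $\Sigma^0_2$ in neither space. As every set is $\Sigma^0_2$ or $\Pi^0_2$, the higher classes agree as well.

\emph{Failure of compactness.} Let $R=\{(n,q_n)\mid 1\leq n<\infty\}$. Given $p\in D$ and $y\in\Cantor$, guess $1$ at stage $t$ iff $p(t)>0$ and $y\res t=q_{p(t)}\res t$. If $p$ is eventually constant, the guesses converge to the truth value of $(\delta(p),y)\in R$. If $p$ is unbounded they converge to $0$: After a guess $1$ at stage $s$, the definition of $D$ forces the guess $0$ at all $t$ with $p(t)>p(s)$. So $y\mapsto X\setminus R_y:\Cantor\to\Op^\nabla(\X)$ is continuous. Its value is $X$ iff $y\notin Q$, which is not a $\Sigma^0_2$-condition.
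\end{proof}

Next we show that Theorem \ref{theo:effective} would be false with the effective notion of being Noetherian from \cite{dBP}.

\begin{proposition}
\label{prop:weaker}
There is a computably $\nabla$-compact subspace of $\Po$ that is not $\nabla$-computably Noetherian.
\end{proposition}
\begin{proof}
Let $H$ be the halting set, and let $X=\{\N\}\cup\{\N\setminus\{n\}\mid n\in H\}$. The proper closed subsets are the finite sets not containing the point $\N$, so $\X$ is sober.

Let $U,V\in\Op(\X)$. If $V$ has no term, then $U\subseteq V$ iff $U$ has no term. If $F$ is the first term of $V$, then $U\subseteq V$ iff for each $n\in F\cap H$, the point $\N\setminus\{n\}$ is not in $U\setminus V$. Evaluating this with the stage $t$ approximations to $H$, $U$ and $V$ gives the right answer for almost all $t$. By Theorem \ref{theo:effective}, $\X$ is computably $\nabla$-compact.

If $\X$ were $\nabla$-computably Noetherian, then $X$ would be a computable point of $\mathcal{K}(\X)$. But $X\subseteq[\{n\}]$ iff $n\notin H$, which is not semidecidable.
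\end{proof}

Finally, Theorems \ref{theo:main} and \ref{theo:effective} cannot be merged into the obvious common generalization.

\begin{proposition}
\label{prop:nobase}
There is a sober, computably admissible space with $\nabla$-decidable inclusion that is not computably $\nabla$-compact.
\end{proposition}
\begin{proof}
Let $i_e\in\N\cup\{\infty\}$ be the size of the $e$-th c.e.~set, and $i_{e,t}$ its size at stage $t$. Identify $T=\N\times(\N\cup\{*\})$ with $\N$, and call the pairs with first component $e$ the \emph{$e$-tokens}. Put
\[Y=\{(e,*)\mid e\in\N\}\cup\{(e,j)\mid j\leq i_e<\infty\},\qquad E_e=\{(e,*)\}\cup\{(e,j)\mid j<i_e<\infty\}.\]
View $\Y$ as a subspace of $T$. Then a name of $x\in\Op(\Y)$ amounts to an enumeration of some $W\subseteq T$ with $W\cap Y=x$. Let $\X\subseteq\Op(\Y)$ consist of $x_\infty=Y$ and the points $x_e=Y\setminus E_e$ for $e\in\N$. This space is computably admissible.

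Given a name of $U\in\Op(\X)$, we enumerate as its terms the sets $\cnt(\sigma)$ for those $\sigma$ on which the realizer accepts. If $x\in U$, then some term is contained in $x$, because $x$ has a name enumerating nothing outside $x$. If some term $\cnt(\sigma)$ is disjoint from $Y\setminus x$, then $\sigma$ extends to a name of $x$, and so $x\in U$. In particular, a term $F$ puts into $U$ the point $x_\infty$ and all $x_e$ for which $F$ has no $e$-token. Also, $X\setminus\{x_e\}=\{x\mid(e,*)\in x\}$ is open. So the proper closed subsets are the finite sets not containing $x_\infty$, and $\X$ is sober.

The same two facts give the following equivalences:
\begin{itemize}
\item $x_e\in U$ iff some term has no $e$-token, or there is $i\in\N$ with $i=i_e$ and a term whose only $e$-token is $(e,i)$.
\item $x_e\notin U$ iff every term contains $(e,*)$, or there is $i\in\N$ with $i=i_e$ such that every term meets $\{(e,*)\}\cup\{(e,j)\mid j<i\}$.
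\end{itemize}
Both conditions are lightface $\Sigma^0_2$ in $e$ and the name of $U$. So we can compute the truth value of $x_e\in U$ in $\Si^\nabla$. As in Proposition \ref{prop:weaker}, inclusion is then $\nabla$-decidable, since the first term of $V$ leaves only finitely many points $x_e$ to be checked.

Let $A_e=\{x_e\}$ if $i_e<\infty$, and $A_e=\emptyset$ otherwise. On a name of $x\in X$, guess $1$ at stage $t$ iff so far $(e,*)$ has not appeared, some $(e,j)$ with $j\in\N$ has appeared, and the least such $j$ equals $i_{e,t}$. If $x\neq x_e$, then $(e,*)$ appears, and the guesses converge to $0$. If $x=x_e$ and $i_e<\infty$, then the least $j$ is eventually $i_e$, and they converge to $1$. If $i_e=\infty$ they converge to $0$, since the least $j$ cannot increase. So $e\mapsto A_e:\N\to\Op^\nabla(\X)$ is computable. If $\X$ were computably $\nabla$-compact, the $\Sigma^0_2$-complete set $\{e\mid i_e<\infty\}$ would be limit computable.
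\end{proof}

\section{Menger spaces and $'$-overtness}
\label{sec:menger}

We conclude by determining how badly quantifier elimination fails over a non-Noetherian quasi-Polish space. Recall that a space is \emph{Menger} if from any sequence of open covers we can select finitely many members of each, such that the selected sets together form a cover. We use \name{Hurewicz}'s theorem \cite{hurewicz} that an analytic Menger subspace of $\Cantor$ is $\sigma$-compact.

\name{Pauly} and \name{de Brecht} \cite{lics} showed that a Polish space is $'$-overt iff it is $\sigma$-compact. The last sentence of the following theorem extends their result to quasi-Polish spaces.

\begin{theorem}
\label{theo:trichotomy}
Let $\X$ be a non-empty quasi-Polish space. The sets $\exists_\X R$ with $R\in\Delta^0_2(\X\times\Cantor)$ are exactly
\begin{enumerate}
\item the $\Delta^0_2$-sets, if $\X$ is Noetherian;
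\item the $\Sigma^0_2$-sets, if $\X$ is not Noetherian but all its open subspaces are Menger;
\item the analytic sets, if some open subspace of $\X$ is not Menger.
\end{enumerate}
With an admissible representation, $\X$ is $'$-overt iff all its open subspaces are Menger.
\end{theorem}

\begin{lemma}
\label{lem:menger}
Let $\B$ be a quasi-Polish Menger space, and let $C\subseteq\B\times\Y$ be closed. Then $\exists_\B C$ is a countable union of closed sets.
\end{lemma}
\begin{proof}
Let $(B_i)_{i\in\N}$ be a basis of $\B$, and identify subsets of $\N$ with points of $\Cantor$. The set $G=\{(x,I)\mid x\notin\bigcup_{i\in I}B_i\}$ is closed in $\B\times\Cantor$. So its projection $N=\{I\mid\bigcup_{i\in I}B_i\neq B\}$ is analytic.

The usual argument for compact-valued images shows that $N$ is Menger. Indeed, each $G^x=\{I\mid(x,I)\in G\}$ is compact, and $\{x\mid G^x\subseteq O\}$ is open for open $O\subseteq\Cantor$. Given covers $\mathcal{U}_n$ of $N$ by open subsets of $\Cantor$, the sets $\{x\mid G^x\subseteq O\}$ with $O$ a finite union from $\mathcal{U}_n$ form an open cover of $\B$ for each $n$. A Menger selection for these covers yields one for the $\mathcal{U}_n$. By \name{Hurewicz}'s theorem, $N=\bigcup_nK_n$ with $K_n$ compact.

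Let $I(y)$ be the set of all $i$ such that $B_i\times O$ misses $C$ for some neighbourhood $O$ of $y$. Then $B\setminus C_y=\bigcup_{i\in I(y)}B_i$. As $N$ is closed under subsets,
\[\exists_\B C=\bigcup_n\{y\mid\exists I\in K_n\ \ I(y)\subseteq I\}.\]
The relation $I(y)\subseteq I$ is closed, since $i\in I(y)$ is an open condition on $y$. Projections along compact spaces are closed maps, so each set in the union is closed.
\end{proof}

\begin{lemma}
\label{lem:nonmenger}
Let $\B$ be countably-based and not Menger. Then every analytic $A\subseteq\Cantor$ equals $\exists_\B C$ for some closed $C\subseteq\B\times\Cantor$.
\end{lemma}
\begin{proof}
Passing to countable subcovers and finite unions, we obtain ascending open covers $(O_{m,k})_{k\in\N}$ of $\B$ for $m\in\N$, such that $\bigcup_mO_{m,f(m)}\neq B$ for every $f\in\Baire$. Choose a tree $T$ with $A=\{y\mid\exists f\in\Baire\ \forall n\ (y\res n,f\res n)\in T\}$. Let $C=\bigcap_nC_n$, where
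\[C_n=\{(x,y)\mid\exists\sigma\in\N^n\ \ (y\res n,\sigma)\in T\ \wedge\ \forall m<n\ \ x\notin O_{m,\sigma(m)}\}.\]
Given $x$, choose $k_m$ with $x\in O_{m,k_m}$. On the neighbourhood $\bigcap_{m<n}O_{m,k_m}$ of $x$, only the finitely many $\sigma\in\N^n$ with $\sigma(m)<k_m$ for all $m<n$ can be witnesses. So $C_n$ is locally a finite union of closed sets, and hence closed.

If $(x,y)\in C$, then the witnesses form an infinite finitely branching tree, and $y\in A$ by K\"onig's lemma. Conversely, if $f$ witnesses $y\in A$, then $(x,y)\in C$ for any $x\notin\bigcup_mO_{m,f(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:trichotomy}]
Every $\Delta^0_2$-set $A$ equals $\exists_\X(X\times A)$, so (1) follows from Theorem \ref{theo:covers}. As $\X$ is a continuous image of $\Baire$, every $\exists_\X R$ under consideration is analytic. Closed subsets of $B\times\Cantor$ with $B\subseteq X$ open are locally closed in $\X\times\Cantor$, so (3) follows from Lemma \ref{lem:nonmenger}.

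Suppose that all open subspaces of $\X$ are Menger, and let $\Y$ be countably-based. Each $\Sigma^0_2$-subset of $\X\times\Y$ is a countable union of relatively closed subsets of open rectangles. By Lemma \ref{lem:menger}, $\exists_\X$ thus maps $\Sigma^0_2(\X\times\Y)$ into $\Sigma^0_2(\Y)$. If $\X$ is not Noetherian, the proof of Theorem \ref{theo:covers} provides a partition $(A_n)_{n\in\N}$ into non-empty $\Delta^0_2$-sets. For closed $C_n\subseteq\Cantor$, the set $\bigcup_nA_n\times C_n$ is then $\Delta^0_2$ and projects to $\bigcup_nC_n$. This proves (2).

For the last claim we may assume $\X\subseteq\Po$. Let each $r\in\Baire$ code enumerations of terms for open sets $U^r_n,V^r_n$, $n\in\N$. The set $\{(x,r)\mid x\in\bigcup_n(U^r_n\setminus V^r_n)\}$ is $\Sigma^0_2$ in $\X\times\Baire$. If all open subspaces are Menger, its projection is $\Sigma^0_2$, and Lemma \ref{lem:locking} shows that $\X$ is $'$-overt. Conversely, if $\X$ is $'$-overt, then currying as in Lemma \ref{lem:necessary} shows that $\exists_\X R$ is $\Sigma^0_2$ for all $R\in\Delta^0_2(\X\times\Cantor)$. This excludes case (3).
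\end{proof}

\end{document}
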